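\documentclass[11pt,reqno,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=0.9in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[hidelinks]{hyperref}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Rc}{\operatorname{Rc}}
\newcommand{\Lie}{\mathcal L}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\ddbar}{\sqrt{-1}\,\partial\bar\partial}
\newcommand{\euc}{\omega_{\mathrm{Euc}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Complete flows, soliton fields and Steinness]
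{Complete K\"ahler--Ricci Flows, Soliton Fields and Steinness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the vector field of a complete K\"ahler--Ricci soliton is
always complete, with no gradient or curvature assumption. We show that
a relatively compact domain, with a strictly plurisubharmonic function
near its closure, is Stein if and only if it carries an immortal
complete K\"ahler--Ricci flow, and if and only if it carries a complete
K\"ahler metric solving the Ricci soliton equation for some vector field
and some constant. In a complex surface, every domain with an immortal
complete flow is locally Stein, whether or not it is relatively compact.
This fails in all higher dimensions: for $n\ge3$ we construct a complete
K\"ahler--Einstein metric on a non-Stein domain in $\C^n$.
\end{abstract}

\maketitle

\section{Introduction and Main Results}\label{sec:intro}

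By a theorem of Mok--Yau~\cite{MY}, the pseudoconvex bounded domains in
$\C^n$ are exactly the bounded domains that carry a complete
K\"ahler--Einstein metric $\eta$ with $\Ric_\eta=-\eta$. The family
$t\eta$ then solves the K\"ahler--Ricci flow
\begin{equation}\label{eq:KRF}
\partial_t\omega(t)=-\Ric_{\omega(t)}.
\end{equation}
Ganguly~\cite[Theorem~1.1 and Remarks~3.6(2)]{G1} recently extended this
characterization to the soliton equation
\begin{equation}\label{eq:soliton}
\Ric_\omega=\lambda\omega+\Lie_Y\omega,
\end{equation}
in which $Y$ is a real holomorphic vector field and $\lambda\in\R$. That
result concerns a domain $\Omega\Subset Z$ whose closure has a
neighborhood immersing holomorphically in some $\C^N$. It states that
$\Omega$ is Stein precisely when \eqref{eq:soliton} has a solution with
$\lambda<0$ for which both $\omega$ and $Y$ are complete.

We remove every assumption on the field and on the constant, weaken the
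ambient hypothesis, and show that self-similarity is not needed. A
solution of \eqref{eq:KRF} is \emph{complete} if each time slice is a
complete K\"ahler metric; its curvature may be unbounded. A current
$\Theta$ on $\Omega\subset Z$ has \emph{bounded potentials at the
boundary} if each point of $\partial_Z\Omega$ has a neighborhood $U$
such that $\Theta=\ddbar v$ on $\Omega\cap U$ for some
$v\in L^\infty(\Omega\cap U)$. Examples are the zero current and the
restriction of a K\"ahler form defined near $\overline\Omega$.

\begin{theorem}\label{thm:main}
Let $\Omega\Subset Z$ be a domain in a complex manifold, and assume that
there is a smooth strictly plurisubharmonic function on a neighborhood
of $\overline\Omega$. The following conditions are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\Omega$ is Stein.
\item Some complete K\"ahler metric $g$ on $\Omega$ satisfies
\begin{equation}\label{eq:riem}
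\Ric_g+\tfrac12\Lie_Xg=\lambda g
\end{equation}
for a smooth real vector field $X$ and a constant $\lambda\in\R$.
\item There is a complete K\"ahler--Ricci flow on
$\Omega\times(0,\infty)$.
\item For some $T>0$ there is a complete K\"ahler--Ricci flow on
$\Omega\times(0,T)$ that converges weakly, as $t\downarrow0$, to a
current with bounded potentials at the boundary.
\end{enumerate}
Moreover, in \textup{(ii)} the constant $\lambda$ is necessarily
negative, and $X$ is necessarily real holomorphic and complete.
\end{theorem}

A holomorphic immersion $\iota$ gives the strictly plurisubharmonic
function $|\iota|^2$, so Theorem~\ref{thm:main} contains Ganguly's
theorem. Condition (iii) cannot be weakened to existence for a long
finite time; see Remark~\ref{rem:finite}. When $\Omega$ is the interior
of its closure, any complete K\"ahler metric already forces local
Steinness, by Ohsawa~\cite{Oh} for $C^1$ boundaries and by
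Diederich--Pflug~\cite{DP} in general. Our Steinness criteria therefore
matter for domains whose complement has thin parts.

The completeness of the field in (ii) comes from a general fact, valid
on every complex manifold.

\begin{theorem}\label{thm:field}
Let $(M,\omega)$ be a complete K\"ahler manifold, and let $Y$ be a real
holomorphic vector field satisfying \eqref{eq:soliton} for some
$\lambda\in\R$. Then $Y$ is complete.
\end{theorem}

Zhang~\cite{Zh} proved the corresponding statement for gradient Ricci
solitons, where Hamilton's identity controls the growth of the field.
Without the gradient condition it was proved in real dimension two by
Peachey~\cite[\S8]{Pe}, using Ricci flow spacetimes. Completeness of the
field is a standing hypothesis on the solitons of \cite{G1,G2}, and
Theorem~\ref{thm:field} shows that it is redundant there. Our proof
restricts a linear identity to a single complex orbit of $Y$.

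We next ask whether relative compactness is needed. In dimension two no
ambient hypothesis at all is required for local Steinness.

\begin{theorem}\label{thm:surface}
Let $\Omega$ be any domain in a complex surface $Z$. Suppose that
$\Omega$ satisfies condition \textup{(iii)} or \textup{(iv)} of
Theorem~\ref{thm:main}, or that it carries a complete K\"ahler metric
satisfying \eqref{eq:soliton} with $\lambda\le0$. Then $\Omega$ is
locally Stein in $Z$. If $Z$ is Stein, then $\Omega$ is Stein.
\end{theorem}

Thus a possibly unbounded domain in $\C^2$ with a complete
K\"ahler--Einstein metric of negative or zero Ricci curvature is
pseudoconvex. We assert no converse to Theorem~\ref{thm:surface}. Its
restriction on the dimension is optimal.

\begin{theorem}\label{thm:example}
For every $n\ge3$ there is an unbounded domain in $\C^n$ that is not
Stein and carries a complete K\"ahler metric with $\Ric_\omega=-\omega$.
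\end{theorem}

Instantaneously complete flows on Stein domains were constructed by
Ge--Lin--Shen~\cite{GLS}, Lee~\cite{Lee} and Ganguly~\cite{G1}.
Condition (iv) gives a converse to such existence theorems.

\begin{corollary}\label{cor:instant}
Let $\Omega\Subset Z$ be a domain, and let $\iota$ be a holomorphic
immersion of a neighborhood of $\overline\Omega$ into $\C^N$. Then
$\Omega$ is Stein if and only if, for some $T>0$, there is a complete
K\"ahler--Ricci flow on $\Omega\times(0,T)$ converging weakly to
$\iota^*\euc$ as $t\downarrow0$.
\end{corollary}

Several ingredients come from earlier work. The estimate of lengths on
analytic discs through Green potentials and the volume form is adapted
from \cite[\S3]{G1}. Our maximum principle and global Schwarz lemma are
variants of results of Chen~\cite{Ch}, Huang--Lee--Tam--Tong~\cite{HLTT}
and Lee~\cite{Lee}. The local Schwarz lemma behind
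Theorem~\ref{thm:surface} carries over to the heat equation the use of
peak and antipeak functions in the localization of invariant metrics,
as in Sibony~\cite{Si} and Berteloot~\cite{Be}. The metric in
Theorem~\ref{thm:example} comes from two applications of Calabi's
ansatz~\cite{Ca}.

Section~\ref{sec:prelim} sets up the notation and the maximum principle.
Section~\ref{sec:field} proves Theorem~\ref{thm:field}, and
Section~\ref{sec:stein} proves Theorem~\ref{thm:main} and
Corollary~\ref{cor:instant}. Theorems~\ref{thm:surface}
and~\ref{thm:example} are proved in Sections~\ref{sec:surface}
and~\ref{sec:example}.

\section{Conventions and Preliminaries}\label{sec:prelim}

Manifolds and domains are connected, and $\D$ is the unit disc. We use
the normalizations of \cite{G1}. In holomorphic coordinates,
\[
\omega=g(J\cdot,\cdot)=\ii\,g_{j\bar k}\,dz^j\wedge d\bar z^k,\qquad
\Ric_\omega=-\ddbar\log\det(g_{j\bar k}),\qquad
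\euc=\ddbar|z|^2.
\]
We put $R=\tr_\omega\Ric_\omega$ and
$\Delta_\omega=\tr_\omega\ddbar=\frac12\Delta_g$, and we have
$|\partial f|^2=\frac12|\nabla f|^2$ for real $f$. When $X=-2Y$ is real
holomorphic, \eqref{eq:soliton} and \eqref{eq:riem} are the same
equation. Along a flow we write $P=\partial_t-\Delta_{\omega(t)}$. For
$f>0$,
\begin{equation}\label{eq:Plog}
P\log f=\frac{Pf}{f}+\frac{|\partial f|^2}{f^2},
\qquad\text{so that}\qquad Pf\le f\,P\log f.
\end{equation}

Suppose that \eqref{eq:soliton} holds with $\omega$ complete, and that
$Y$ has a global flow $\Phi_s$. Then
\begin{equation}\label{eq:selfsimilar}
\omega(t)=(1-\lambda t)\,\Phi_{s(t)}^*\omega,\qquad
s(t)=-\int_0^t\frac{du}{1-\lambda u},
\end{equation}
is a complete K\"ahler--Ricci flow on the interval $\{1-\lambda t>0\}$.

We need two standard computations along \eqref{eq:KRF}. Let $f$ be a
holomorphic immersion into a K\"ahler manifold whose metric $\beta$ has
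bisectional curvature at most $C_0\ge0$ along the image, and let
$H=\tr_{\omega(t)}f^*\beta$. The parabolic Chern--Lu inequality
\cite[\S3]{ST} and the Bochner formula give
\begin{equation}\label{eq:standard}
P\log H\le C_0H,\qquad
P|\partial w|^2=-\tfrac12|\nabla^2w|^2
\quad\text{for real $w$ with }Pw=0.
\end{equation}

The next lemma is close to \cite[Lemma~5.1]{HLTT}. We prove it in the
form that we use.

\begin{lemma}\label{lem:max}
Let $\omega(t)$ be a complete K\"ahler--Ricci flow on $M\times[0,\tau]$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $u$ is smooth and bounded above, and $Pu\le0$, then
$u\le\sup_Mu(\cdot,0)$.
\item Let $\alpha>0$ and $B\ge0$. If $Q\ge0$ is continuous, and is smooth
with $PQ\le-\alpha Q^2$ on $\{Q>B\}$, then
$Q\le\max\{B,1/(\alpha t)\}$ for $0<t\le\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $d(x,t)$ be the distance at time $t$ from a fixed point. On a closed
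ball of $g(t_0)$, which is compact, $g(t)\to g(t_0)$ uniformly as
$t\to t_0$. Hence $d$ is continuous and proper on $M\times[0,\tau]$, and
the curvature is bounded on $\{d\le1\}$. By Perelman's distance estimate
\cite[Lemma~8.3]{Per}, $Pd\ge-C$ on $\{d\ge1\}$ in the barrier sense.
Choose a smooth function $\vartheta$ with $0\le\vartheta'\le1$, with
$\vartheta=0$ on $[0,1]$ and $\vartheta'=1$ on $[2,\infty)$. For large
$C'$, the function $\varrho=\vartheta(d)+C't$ is nonnegative and proper,
and at each point with $t>0$ it has a smooth upper barrier satisfying
\[
P\varrho\ge1,\qquad|\partial\varrho|\le1.
\]
We compute with this barrier at maximum points.

For (a), the function $u-\epsilon\varrho$ attains its maximum and
satisfies $P(u-\epsilon\varrho)\le-\epsilon$. The maximum is therefore
attained at $t=0$. Let $\epsilon\downarrow0$.

For (b), it suffices to treat $t=\tau$. Put
$\xi=\max\{1-\epsilon\varrho,0\}$, and consider a positive maximum of
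$t\xi^2Q$. If $Q\le B$ there, the maximum is at most $\tau B$. Otherwise
$\partial Q/Q=-2\partial\xi/\xi$ and $P\xi\le0$ there, and
\eqref{eq:Plog} gives
\[
0\le P\log(t\xi^2Q)\le\frac1t+\frac{6\epsilon^2}{\xi^2}-\alpha Q.
\]
In this case the maximum is at most $(1+6\epsilon^2\tau)/\alpha$. Letting
$\epsilon\downarrow0$ proves (b).
\end{proof}

Since $PR=|\Ric_\omega|^2\ge R^2/n$, part (b) applies to $\max\{-R,0\}$.
Applying it on $[\delta,t]$ and letting $\delta\downarrow0$, we recover
Chen's estimate~\cite{Ch}: every complete flow on $(0,T)$ satisfies
\begin{equation}\label{eq:chen}
R\ge-n/t.
\end{equation}

\section{Completeness of the Soliton Field}\label{sec:field}

We first prove a completeness criterion for holomorphic vector fields
and deduce Theorem~\ref{thm:field}. We then examine soliton fields that
are not assumed to be holomorphic.

\subsection{An estimate on a complex orbit}

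\begin{lemma}\label{lem:orbit}
Let $(M,\omega)$ be a complete K\"ahler manifold and $Y$ a real
holomorphic vector field. Suppose that
\begin{equation}\label{eq:linear}
\Lie_Y\Lie_Y\omega+\mu\,\Lie_Y\omega+\ddbar\kappa=0
\end{equation}
for a constant $\mu\in\R$ and a smooth function $\kappa\ge0$. Then every
integral curve of $Y$ exists for all positive time.
\end{lemma}

\begin{proof}
Suppose that the forward orbit of $p$ has maximal interval $[0,S)$ with
$S<\infty$. Let $\sigma(y)$, $|y|<2\epsilon$, be an integral curve of
$JY$ with $\sigma(0)=p$. With $\Phi_x$ the local flow of $Y$, set
\[
\gamma(x+\ii y)=\Phi_x(\sigma(y))
\]
on the open set $\mathcal D\subset\C$ where this is defined. The maps
$\Phi_x$ are holomorphic and preserve $Y$, so $\partial_x\gamma=Y$ and
$\partial_y\gamma=JY$. Thus $\gamma$ is holomorphic, and
$\gamma^*\omega=\rho\,dx\wedge dy$ with $\rho=|Y|^2\circ\gamma$. Put
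$q=\frac12\kappa\circ\gamma$. Pulling back \eqref{eq:linear} gives
\begin{equation}\label{eq:leaf}
\rho_{xx}+\mu\rho_x+\Delta q=0,\qquad\rho\ge0,\quad q\ge0,
\end{equation}
where $\Delta=\partial_x^2+\partial_y^2$.

Let $c=S/\epsilon^2$. For $0\le s\le S$ define
\[
G_s=\{0\le x\le s-cy^2\},\qquad\Gamma_s=\{x=s-cy^2,\ x\ge0\}.
\]
The boundary of $G_s$ consists of $\Gamma_s$ and a part of the fixed
compact segment $I=\{x=0,\ |y|\le\epsilon\}\subset\mathcal D$. Let
$s_*\in(0,S]$ be the supremum of those $s$ with $G_s\subset\mathcal D$.

Fix $N>\max\{2c,|\mu|\}$. For $0<s<s_*$, consider on $G_s$ the function
\[
\chi=E-1,\qquad E=e^{N(s-cy^2-x)}.
\]
It is nonnegative, vanishes on $\Gamma_s$, and satisfies
\[
\chi_{xx}-\mu\chi_x=N(N+\mu)E\ge0,\qquad
\Delta\chi=N(N+4Nc^2y^2-2c)E\ge0.
\]
Multiply \eqref{eq:leaf} by $\chi$ and integrate by parts. If
$\nu=(\nu_1,\nu_2)$ is the outer unit normal, then
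\[
0=\int_{G_s}\bigl[\rho(\chi_{xx}-\mu\chi_x)+q\Delta\chi\bigr]
+\int_{\partial G_s}\bigl[(\chi\rho_x-\rho\chi_x+\mu\chi\rho)\nu_1
+\chi\,\partial_\nu q-q\,\partial_\nu\chi\bigr].
\]
The first integral is nonnegative. The boundary integral over
$\partial G_s\cap I$ is bounded independently of $s$. On $\Gamma_s$ we
have $\chi=0$, $\chi_x=-N$ and $\partial_\nu\chi\le0$. It follows that
\begin{equation}\label{eq:trace}
\int_{\Gamma_s}\rho\,dy\le C\qquad(0<s<s_*),
\end{equation}
with $C$ independent of $s$.

By \eqref{eq:trace} and Cauchy--Schwarz, the lengths
$\int_{\Gamma_s}\sqrt{\rho(1+4c^2y^2)}\,dy$ of the curves
$\gamma|_{\Gamma_s}$ are uniformly bounded. Their endpoints lie in the
compact set $\gamma(I)$. As $\omega$ is complete, $\gamma(I)$ and all
these curves lie in one compact set $L\subset M$. There is $\delta>0$
such that the flow of $Y$ exists for time $\delta$ from every point of
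$L$. Hence $\mathcal D$ contains all points with
\[
|y|\le\epsilon,\qquad0\le x<\max\{s_*-cy^2,0\}+\delta.
\]
If $s_*<S$, this contradicts the definition of $s_*$. If $s_*=S$, it
extends the orbit of $p$ beyond time $S$, which is also a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:field}]
Catino--Mastrolia--Monticelli--Rigoli \cite[Theorem~1.1]{CMMR} proved
that a complete metric satisfying \eqref{eq:riem} in real dimension $m$
has scalar curvature at least $\min\{0,m\lambda\}$. Their theorem makes
no assumption on $X$. Thus $\kappa=R-\inf_MR$ is a smooth nonnegative
function.

The trace of \eqref{eq:soliton} is $\tr_\omega\Lie_Y\omega=R-n\lambda$.
Since the local flow of $Y$ is holomorphic, the first variation of the
Ricci form is
\[
\Lie_Y\Ric_\omega=-\ddbar\,\tr_\omega\Lie_Y\omega=-\ddbar\kappa.
\]
Applying $\Lie_Y$ to \eqref{eq:soliton}, we obtain \eqref{eq:linear} with
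$\mu=\lambda$. The field $-Y$ then satisfies \eqref{eq:linear} with
$\mu=-\lambda$. Lemma~\ref{lem:orbit} applies to both fields.
\end{proof}

\subsection{Holomorphicity of the field}

\begin{lemma}\label{lem:holo}
Let $(M,g,J)$ be a complete K\"ahler manifold satisfying \eqref{eq:riem}
for a smooth vector field $X$. If $X$ is not real holomorphic, then some
complete Ricci-flat K\"ahler manifold of positive dimension immerses
holomorphically in $M$.
\end{lemma}

\begin{proof}
Put $A=\Lie_XJ$ and $k=\Lie_Xg=2\lambda g-2\Ric_g$. Locally, $g+sk$ is
K\"ahler with respect to $J$ for small $s$. The first variation
$\dot\nabla$ of the Levi-Civita connection in the direction $k$ therefore
annihilates $J$. Differentiating $\nabla J=0$ along the flow of $X$ gives
$\dot\nabla J+\nabla A=0$, so $A$ is parallel. From $J^2=-1$ we get
$AJ=-JA$. Since $\Lie_X\omega=k(J\cdot,\cdot)+g(A\cdot,\cdot)$ is a
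$2$-form and $k$ is $J$-invariant, $A$ is skew-symmetric.

Being parallel, $A$ commutes with every curvature endomorphism
$\operatorname{Rm}(u,v)$. Together with skew-symmetry and the pair
symmetry of curvature, this shows that $A$ commutes with the Ricci
endomorphism $\Rc$. It also commutes with $J\Rc$, which is a multiple of
$\sum_i\operatorname{Rm}(e_i,Je_i)$ for an orthonormal frame $(e_i)$.
Thus
\[
AJ\Rc=J\Rc A=JA\Rc=-AJ\Rc,
\]
and so $\Rc A=0$. The image of $A$ is a nonzero parallel $J$-invariant
distribution on which the Ricci tensor vanishes. The corresponding
factor in the de Rham splitting of the universal cover is the required
manifold.
\end{proof}

\section{Complete Flows and Steinness}\label{sec:stein}

Here we prove Theorem~\ref{thm:main}. The obstruction in
Proposition~\ref{prop:disc} is stated for arbitrary domains, since it is
used again in Section~\ref{sec:surface}.

\subsection{Comparison with an ambient metric}

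\begin{lemma}\label{lem:schwarz}
Let $\Omega\Subset Z$, let $\varphi$ be smooth and strictly
plurisubharmonic near $\overline\Omega$, and put $\beta=\ddbar\varphi$.
There is $c>0$ with the following property. If $f:M\to\Omega$ is a
holomorphic immersion and $\omega(t)$ is a complete K\"ahler--Ricci flow
on $M\times(t_0,t_1]$, then
\[
\omega(t)\ge c(t-t_0)f^*\beta\qquad(t_0<t\le t_1).
\]
\end{lemma}

\begin{proof}
Let $C_0\ge0$ bound the bisectional curvature of $\beta$ on
$\overline\Omega$ from above. Put $H=\tr_{\omega(t)}f^*\beta$ and
$Q=He^{(C_0+1)\varphi\circ f}$. As $P(\varphi\circ f)=-H$,
\eqref{eq:standard} gives $P\log Q\le-H$. Since $\varphi$ is bounded on
$\Omega$, the functions $H$ and $Q$ are comparable, and
$PQ\le-\alpha Q^2$ with $\alpha>0$ depending only on $\varphi$ and
$\Omega$. Apply Lemma~\ref{lem:max}(b) on $[t_0+\delta,t_1]$ and let
$\delta\downarrow0$.
\end{proof}

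\subsection{Analytic discs at a nonpseudoconvex point}

\begin{lemma}\label{lem:point}
Let $\Omega\subset Z$ be a domain that is not locally Stein. There are
$p\in\partial_Z\Omega$, holomorphic coordinates $z=(z_1,z')$ centered at
$p$, with $z'=(z_2,\dots,z_n)$, and constants $a,A>0$ such that $\Omega$
contains every point near $p$ at which
\begin{equation}\label{eq:ell}
\ell(z):=\re z_n+a|z_1|^2-A|z'|^2>0.
\end{equation}
\end{lemma}

\begin{proof}
There is a coordinate ball $B$ for which $D=\Omega\cap B$ is not
pseudoconvex; in particular $n\ge2$. We use
\cite[Theorem~4.1.25]{Ho}. It provides $p\in\partial D$, a real quadratic
polynomial $q$ and a vector $V$ with
\[
q(p)=0,\qquad dq(p)\ne0,\qquad\partial q(p)V=0,\qquad
\sum q_{j\bar k}V^j\overline{V^k}<0,
\]
such that $D$ contains every point near $p$ where $q<0$. Write $-q$ as
the real part of a holomorphic polynomial vanishing at $p$ plus a
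Hermitian form centered at $p$. Take this polynomial as $z_n$, and
complete it to coordinates with $\partial/\partial z_1=V$ at $p$. Then
$-q\ge\ell$ near $p$ for small $a$ and large $A$.

A small disc in the $z_1$-axis, centered at $p$, lies in $D\cup\{p\}$. By
the maximum principle, $p\notin\partial B$. Hence
$p\in\partial_Z\Omega$.
\end{proof}

\begin{proposition}\label{prop:disc}
Let $\Omega$, $p$ and $z$ be as in Lemma~\ref{lem:point}, and let
$\omega(t)$, $0<t<T\le\infty$, be a complete K\"ahler--Ricci flow on
$\Omega$. Assume that for each $t$ there are $c_t>0$ and a neighborhood
$U_t$ of $p$ with
\begin{equation}\label{eq:floor}
\omega(t)\ge c_t\,\euc\qquad\text{on }\Omega\cap U_t.
\end{equation}
Then $T<\infty$, and $\omega(t)$ does not converge weakly as
$t\downarrow0$ to a current with bounded potentials at the boundary.
\end{proposition}

\begin{proof}
Let $U$ be any sufficiently small coordinate ball about $p$. For small
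$\delta,\epsilon_0>0$, set
\[
f_\epsilon(\zeta)=(\delta\zeta,0,\dots,0,\epsilon),\qquad
\zeta\in\overline\D,\quad0\le\epsilon\le\epsilon_0.
\]
By \eqref{eq:ell}, $f_\epsilon(\zeta)\in\Omega\cap U$ unless
$(\epsilon,\zeta)=(0,0)$, and $f_0(0)=p$. In particular all the boundary
circles lie in a compact set $L\subset\Omega\cap U$. After decreasing
$c_t$, we may assume that \eqref{eq:floor} holds on all the discs with
$\epsilon>0$. Below, $\epsilon>0$, and constants do not depend on
$\epsilon$.

Let $r_t=\log\det(g_{j\bar k}(t))$ on $\Omega\cap U$. By
\eqref{eq:floor}, the largest eigenvalue of $\omega(t)$ along the discs
is at most $c_t^{1-n}e^{r_t}$. The curve $f_\epsilon([0,1])$ joins $L$ to
$f_\epsilon(0)$, and $f_\epsilon(0)\to p\notin\Omega$. Its length
therefore tends to infinity, by the completeness of $\omega(t)$. Thus
\begin{equation}\label{eq:diverge}
\lim_{\epsilon\downarrow0}\int_0^1e^{r_t(f_\epsilon(x))/2}\,dx=\infty
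\qquad\text{for every }t\in(0,T).
\end{equation}
By \eqref{eq:chen}, $\partial_tr_t=-R\le n/t$, whence
$r_s\ge r_t-n\log(t/s)$ for $s<t$. For $0<t_0<t<T$, the function
$\phi_{t_0}=\int_{t_0}^tr_s\,ds$ consequently satisfies
\begin{equation}\label{eq:phi}
\ddbar\phi_{t_0}=\omega(t)-\omega(t_0),\qquad
\phi_{t_0}\ge(t-t_0)r_t-nt.
\end{equation}

We first show that $T<\infty$. Fix $t_0$, and regard
$\mu_\epsilon=f_\epsilon^*\omega(t_0)$ as a positive measure on $\D$. By
Stokes' theorem, $\mu_\epsilon(\D)-\mu_{\epsilon_0}(\D)$ is, up to sign,
the integral of $\omega(t_0)$ over the cylinder swept out by the boundary
circles. This cylinder lies in $L$, so $\mu_\epsilon(\D)\le m$ for some
constant $m$. The Green potential
\[
u_\epsilon(\zeta)=-\frac1\pi\int_\D
\log\left|\frac{1-\bar b\zeta}{\zeta-b}\right|d\mu_\epsilon(b)
\]
vanishes on $\partial\D$ and satisfies $\ddbar u_\epsilon=\mu_\epsilon$.
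By \eqref{eq:phi}, $\phi_{t_0}\circ f_\epsilon+u_\epsilon$ is
subharmonic. It is therefore at most $\max_L\phi_{t_0}$, and
\[
r_t\circ f_\epsilon\le C-\frac{u_\epsilon}{t-t_0}\qquad\text{on }\D.
\]
Suppose that $t<T$ can be chosen with $k:=m/(2\pi(t-t_0))<1$. The
quotient inside the logarithm lies between $1$ and $2/|\zeta-b|$.
Jensen's inequality for the probability measure
$\mu_\epsilon/\mu_\epsilon(\D)$, as in \cite{BM} and
\cite[Lemma~3.4]{G1}, gives
\[
\int_0^1\exp\left(-\frac{u_\epsilon(x)}{2(t-t_0)}\right)dx
\le\sup_{b\in\D}\int_0^1\left(\frac2{|x-b|}\right)^kdx
\le\frac4{1-k}.
\]
This contradicts \eqref{eq:diverge}. Hence $T\le t_0+m/(2\pi)$.

Now suppose that $\omega(s)\rightharpoonup\ddbar v$ on $\Omega\cap U$ as
$s\downarrow0$, where $v\in L^\infty(\Omega\cap U)$. Fix $t$. For
$0<s<t$ we have
\[
r_t-n\log(t/s)\le r_s\le\tr_{\euc}\omega(s).
\]
By weak convergence, the right side is bounded in $L^1_{\mathrm{loc}}$ as
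$s\downarrow0$. Hence $\phi_{t_0}$ converges in
$L^1_{\mathrm{loc}}(\Omega\cap U)$ to a function $\phi_0$ as
$t_0\downarrow0$, and $\ddbar(\phi_0+v)=\omega(t)$. By elliptic
regularity, $\phi_0+v$ agrees almost everywhere with a smooth
plurisubharmonic function $\Psi$. From \eqref{eq:phi},
\[
tr_t\le\Psi+nt+\|v\|_\infty
\]
almost everywhere, and thus everywhere. The maximum principle gives
$\Psi\circ f_\epsilon\le\max_L\Psi$. So $r_t$ is bounded above on the
discs, which again contradicts \eqref{eq:diverge}.
\end{proof}

\subsection{Existence of the Einstein metric}

The following statement belongs to the theory of Mok--Yau~\cite{MY}. We
include a reduction to their Euclidean case, so that the ambient
hypothesis is explicit.

\begin{proposition}\label{prop:KE}
Let $\Omega\Subset Z$ be a Stein domain with a smooth strictly
plurisubharmonic function $\varphi$ near $\overline\Omega$. Then $\Omega$
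carries a complete K\"ahler metric $\eta$ with $\Ric_\eta=-\eta$.
\end{proposition}

\begin{proof}
Exhaust $\Omega$ by increasing smoothly bounded strongly pseudoconvex
domains $\Omega_j\Subset\Omega$. By \cite{CY80,MY}, $\Omega_j$ has a
complete metric $\eta_j$ with $\Ric_{\eta_j}=-\eta_j$, and the Schwarz
lemma for volume forms gives $\eta_{j+1}^n\le\eta_j^n$ on $\Omega_j$; see
also \cite[Lemma~4.6]{G1}. Lemma~\ref{lem:schwarz}, applied to $t\eta_j$,
gives $\eta_j\ge c\beta$ with $c$ independent of $j$. The $\eta_j$ are
thus locally uniformly equivalent to $\beta$. By the interior estimates
of \cite{SW}, a subsequence converges smoothly on compact sets to a
metric $\eta\ge c\beta$ with $\Ric_\eta=-\eta$.

Suppose that $\eta$ is incomplete. Then some curve of finite
$\eta$-length converges to a point $p\in\partial_Z\Omega$. Let $B$ be a
small coordinate ball centered at $p$, and let $D$ be the component of
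$\Omega\cap B$ containing a tail of the curve. It is a bounded
pseudoconvex domain in $\C^n$. By Mok--Yau~\cite{MY}, it has a complete
metric $\eta_D$ with $\Ric_{\eta_D}=-\eta_D$, and
$\det\eta_D\to\infty$ at $\partial D$.

Choose $\chi\in C_c^\infty(B)$ with $0\le\chi\le1$ and $\chi=1$ near $p$.
On $\Omega_j\cap D$ put $G=(\eta_D^n/\eta_j^n)^{1/n}$ and $Q=\chi^2G$,
and extend $Q$ by zero to $\Omega_j$. The arithmetic--geometric mean
inequality gives $\Delta_{\eta_j}\log G\ge G-1$. Since
$\eta_j\ge c\beta$, we obtain
\[
\Delta_{\eta_j}\log Q\ge\chi^{-2}(Q-C)\qquad\text{on }\{Q>0\},
\]
with $C$ independent of $j$. Along the flow $(1+t)\eta_j$, $0\le t\le1$,
it follows that $PQ\le-Q^2/4$ where $Q>2C$. Lemma~\ref{lem:max}(b) bounds
$Q$ independently of $j$. Therefore $\det\eta\to\infty$ along the curve.

On the other hand, choose $C_1$ such that
$F_j=\log\det\eta_j+C_1\ge1$ on $\Omega_j\cap B$ for all $j$. Since
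$\eta_j\ge c\beta$, there is $\delta>0$, independent of $j$, such that
the $\eta_j$-ball of radius $\delta$ about any point of $\Omega_j$ near
$p$ lies in $B$. The Riemannian Laplacian of $F_j$ is $2n$. Hence
$F_j+n(\delta^2-s^2)$ is a positive harmonic function on the product of
this ball with the interval $|s|<\delta$. The local gradient estimate of
Cheng--Yau~\cite{CY75} gives $|\nabla\log F_j|\le C$ near $p$, uniformly
in $j$. This estimate passes to $\eta$, and it bounds $\det\eta$ along a
curve of finite length. We have reached a contradiction.
\end{proof}

\subsection{Proof of the characterization}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\Omega$ is Stein, let $\eta$ be given by Proposition~\ref{prop:KE}.
Then (ii) holds with $X=0$, and the flow $t\eta$ satisfies (iii) and
(iv).

Assume (ii). By Lemma~\ref{lem:schwarz}, no complete Ricci-flat K\"ahler
manifold of positive dimension immerses holomorphically in $\Omega$: its
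metric would be a stationary flow, and we could let $t_0\to-\infty$. So
$X$ is real holomorphic by Lemma~\ref{lem:holo}, and complete by
Theorem~\ref{thm:field}. If $\lambda\ge0$, the flow
\eqref{eq:selfsimilar} exists for all negative times, and
Lemma~\ref{lem:schwarz} gives the same contradiction. Thus $\lambda<0$,
and \eqref{eq:selfsimilar} is a flow as in (iii). This also proves the
last assertion of the theorem.

Finally, assume (iii) or (iv). Lemma~\ref{lem:schwarz} gives
\eqref{eq:floor} at every boundary point. By Lemma~\ref{lem:point} and
Proposition~\ref{prop:disc}, $\Omega$ is locally Stein. A relatively
compact locally Stein domain in a manifold with a strictly
plurisubharmonic function is Stein, by Elencwajg
\cite[Th\'eor\`eme~II]{El}. This proves (i).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:instant}]
The form $\iota^*\euc$ has the bounded potential $|\iota|^2$, so such a
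flow satisfies (iv). Conversely, on a Stein domain with this immersion
property, \cite[Theorems~4.9 and~4.13]{G1} give a complete flow starting
weakly from $\ddbar\psi$ for every plurisubharmonic $\psi$ with zero
Lelong numbers. Take $\psi=|\iota|^2$.
\end{proof}

\begin{remark}\label{rem:finite}
On the punctured unit ball in $\C^n$, $n\ge2$, put $s=\log|z|^2$. The
metric $\ddbar(s-\log(-s))$ is of Poincar\'e type along the exceptional
divisor of the blow-up at the origin, and it is asymptotically complex
hyperbolic at the sphere. It is complete with bounded curvature, so it
has a complete flow for a short time by Shi~\cite{Shi}. Rescaling gives
complete flows of any finite duration on this non-Stein domain.
\end{remark}

\section{Domains in Complex Surfaces}\label{sec:surface}

Lemma~\ref{lem:schwarz} is not available on a general domain. We replace
it by a local estimate at a peak point of the complement. The idea is to
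obtain a cutoff function with bounded gradient from the heat equation of
the flow itself.

\subsection{A local Schwarz lemma}

\begin{lemma}\label{lem:local}
Let $\Omega\subset Z$ be a domain, and let $z$ be holomorphic coordinates
centered at $p\in\partial_Z\Omega$. Suppose that a smooth strictly
plurisubharmonic function $\psi$ near $p$ satisfies
\begin{equation}\label{eq:peak}
\psi(p)=0,\qquad\psi\le-|z|^2\quad\text{on }Z\setminus\Omega
\text{ near }p.
\end{equation}
Then every complete K\"ahler--Ricci flow on $\Omega\times(0,T)$ satisfies
\eqref{eq:floor} for each $t\in(0,T)$.
\end{lemma}

\begin{proof}
Fix $t_1\in(0,T)$. Write $B_r=\{|z|<r\}$, and choose $r_0\le1/2$ so that
the hypotheses hold near $\overline B_{r_0}$. Let $\xi$ be a smooth
function with compact support in the unit ball of $\C^n$, with
$0\le\xi\le1$ and $\xi=1$ on the ball of radius $1/2$. Let
$\theta:\R\to[0,2]$ be smooth and nondecreasing, zero on $(-\infty,-1]$,
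convex on $(-\infty,1/4]$, and such that $\theta(0)=1$. For
$0<r\le r_0$ define
\[
b_r=\xi(z/r)\,\theta(8\psi/r^2),
\]
extended by zero outside $B_r$. Then $0\le b_r\le2$ and $b_r(p)=1$. The
function $b_r$ is strictly plurisubharmonic near $p$, and it is
plurisubharmonic outside
\[
\{|z|\le r,\ \psi\ge r^2/32\}\cup\{r/2\le|z|\le r,\ \psi\ge-r^2/8\}.
\]
By \eqref{eq:peak}, this set is a compact subset of $\Omega$. Hence
$Pb_r$ is bounded above on $\Omega\times[t_1/2,t_1]$.

Choose $r_1<r_0$ such that $b_{r_0}$ is strictly plurisubharmonic on
$\overline B_{r_1}$. For $0<\epsilon<r_1/2$ put
\[
v_\epsilon=\xi(z/r_1)\log(|z|^2+\epsilon^2)+Ab_{r_0},\qquad
m=-\tfrac12\log(2\epsilon^2).
\]
The first summand is nonpositive and plurisubharmonic on $B_{r_1/2}$.
Outside that ball it is nonpositive and bounded in $C^2$, uniformly in
$\epsilon$. So we can fix $A>0$, independent of $\epsilon$, for which
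$v_\epsilon$ is plurisubharmonic on $B_{r_1}$. Outside $B_{r_1}$ it
equals $Ab_{r_0}$. Thus, on $\Omega\times[t_1/2,t_1]$,
\begin{equation}\label{eq:antipeak}
Pv_\epsilon\le C_1,\qquad v_\epsilon+mb_\epsilon\le2A,\qquad
v_\epsilon\ge0\ \text{ outside }B_{r_1},
\end{equation}
with $C_1\ge0$ independent of $\epsilon$. Now fix $\epsilon$ so small
that $m\ge4(2A+C_1t_1)$. Then choose $C_2\ge0$ with
$Pb_\epsilon\le C_2$, and choose $t_0\in[t_1/2,t_1)$ with
$C_2(t_1-t_0)\le1/4$.

There is a smooth function $w$ on $\Omega\times[t_0,t_1]$ with
\[
Pw=0,\qquad w(\cdot,t_0)=b_\epsilon,\qquad0\le w\le2.
\]
Indeed, solve the Dirichlet problems with initial and boundary values
$b_\epsilon$ on an exhaustion of $\Omega$, and pass to a subsequence
using the local parabolic estimates. Apply Lemma~\ref{lem:max}(a) to the
bounded subsolutions
\[
b_\epsilon-w-C_2(t-t_0)\qquad\text{and}\qquad v_\epsilon+mw-C_1(t-t_0).
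\]
This gives $w\ge b_\epsilon-1/4$ and $v_\epsilon+mw\le m/4$. By
\eqref{eq:antipeak}, for all $t\in[t_0,t_1]$,
\begin{equation}\label{eq:w}
w\ge\tfrac12\ \text{ near }p,\qquad
w\le\tfrac14\ \text{ outside }B_{r_1}.
\end{equation}

We next bound $q=|\partial w|^2$ by the Bernstein--Shi method. We have
$P(w^2)=-2q$ and $|\langle\nabla w,\nabla q\rangle|\le2q|\nabla^2w|$.
Together with \eqref{eq:standard} and $0\le w\le2$, this yields
\[
P\bigl((32+w^2)q\bigr)
\le-16|\nabla^2w|^2-2q^2+8q|\nabla^2w|\le-q^2.
\]
By Lemma~\ref{lem:max}(b), $q\le C_3$ on $\Omega\times[t_2,t_1]$, where
$t_2=(t_0+t_1)/2$.

On this time interval, set
\[
\chi=\max\{w-\tfrac13,0\},\qquad H=\tr_{\omega(t)}\euc,\qquad
Q=\chi^2He^{|z|^2}.
\]
By \eqref{eq:w}, $Q$ extends continuously by zero outside $B_{r_1}$. On
$\{Q>0\}$ we have $P\log H\le0$, $P|z|^2=-H$ and
$P\log\chi^2=2q/\chi^2$. As $e^{|z|^2}\le2$ there,
\[
P\log Q\le\frac{2q}{\chi^2}-H\le\frac{2C_3-Q/2}{\chi^2}.
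\]
Since $\chi\le2$, it follows that $PQ\le-Q^2/16$ on $\{Q>8C_3\}$.
Lemma~\ref{lem:max}(b) bounds $Q(\cdot,t_1)$. Finally $\chi\ge1/6$ near
$p$, so $H(\cdot,t_1)$ is bounded near $p$. This is \eqref{eq:floor} at
time $t_1$.
\end{proof}

\subsection{Proof of the surface theorem}

\begin{proof}[Proof of Theorem~\ref{thm:surface}]
By Theorem~\ref{thm:field} and \eqref{eq:selfsimilar}, a complete soliton
with $\lambda\le0$ gives a flow as in (iii). So assume (iii) or (iv), and
suppose that $\Omega$ is not locally Stein. Let $p$, $z$ and $\ell$ be
given by Lemma~\ref{lem:point}. Because $n=2$,
\[
\ddbar(\ell+\Lambda\ell^2)(p)
=a\,\ii\,dz_1\wedge d\bar z_1
+(\Lambda/2-A)\,\ii\,dz_2\wedge d\bar z_2.
\]
This form is positive if $\Lambda>2A$. Near $p$ we have
$-1/\Lambda\le\ell\le0$ on $Z\setminus\Omega$, and so
$\ell+\Lambda\ell^2\le0$ there. For large $C$, the function
$\psi=C(\ell+\Lambda\ell^2)-|z|^2$ is therefore strictly plurisubharmonic
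near $p$ and satisfies \eqref{eq:peak}. Lemma~\ref{lem:local} gives
\eqref{eq:floor}, and Proposition~\ref{prop:disc} then contradicts (iii)
and (iv). Thus $\Omega$ is locally Stein. A locally Stein domain in a
Stein manifold is Stein, by Docquier--Grauert~\cite{DG}.
\end{proof}

\section{A Non-Stein K\"ahler--Einstein Domain}\label{sec:example}

We construct an Einstein metric on a disc bundle over $\mathbb P^1$, and
then on a punctured disc bundle over it. The second bundle is a domain
in $\C^3$.

\subsection{The base metric}

Let $\sigma$ be the standard squared norm on
$\mathcal O(-3)\to\mathbb P^1$, and let $N=\{\sigma<1\}$. In either
standard chart, $\sigma=|W|^2(1+|\zeta|^2)^3$. The relation
\[
\sigma=\frac{x}{1+x}\,e^{-2/(1+x)}
\]
defines a diffeomorphism from $x\in[0,\infty)$ to $\sigma\in[0,1)$. Thus
$x$ is a smooth proper function on $N$. Put
\[
f=3\log(1+x)+\frac2{1+x},\qquad s=\log\sigma.
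\]
Differentiation gives
\[
x_s:=\frac{dx}{ds}=\frac{x(1+x)^2}{1+3x},\qquad\frac{df}{ds}=x.
\]
Let $\omega_{FS}=\ddbar\log(1+|\zeta|^2)$ and
$\omega_N=\omega_{FS}+\ddbar f$. In the chart, $\omega_N$ has potential
$\Pi=\log(1+|\zeta|^2)+f$. Where $W\ne0$,
\[
\omega_N=(1+3x)\,\omega_{FS}+x_s\,\ii\,\partial s\wedge\bar\partial s>0,
\]
and its determinant in the coordinates $(\zeta,W)$ is
\begin{equation}\label{eq:base}
\det\omega_N=\frac{(1+3x)x_s}{|W|^2(1+|\zeta|^2)^2}
=\frac{x(1+x)^2}{\sigma}(1+|\zeta|^2)=e^\Pi.
\end{equation}
By continuity, $\omega_N\ge0$ and $\det\omega_N=e^\Pi$ also hold on
$\{W=0\}$. Hence $\omega_N$ is a K\"ahler metric on $N$. It is complete,
because the proper function $\log(1+x)$ satisfies
\[
|\partial\log(1+x)|^2_{\omega_N}=\frac{x_s}{(1+x)^2}\le\frac13.
\]

\subsection{The domain}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
For $(z,w)\in(\C^2\setminus\{0\})\times\C$, let
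$\pi(z,w)=w\,z^{\otimes3}\in\mathcal O(-3)_{[z]}$. Then
$\sigma\circ\pi=|w|^2|z|^6$. Define
\[
u=\log|z|^2+f\circ\pi,\qquad
\Omega=\{(z,w)\in\C^3:\ z\ne0,\ |w||z|^3<1,\ u<0\}.
\]
Where $z_1\ne0$, write $z=\xi(1,\zeta)$ and $W=w\xi^3$. Then
$(\xi,\zeta,W)$ are holomorphic coordinates, $\pi$ is the projection to
$(\zeta,W)$, and $u=\log|\xi|^2+\Pi$. The chart $z_2\ne0$ is symmetric.
Thus $\pi:\Omega\to N$ is a bundle of punctured discs, $\Omega$ is
connected, and $\ddbar u=\pi^*\omega_N$.

The closed submanifold $\Omega\cap\{w=0\}$ is the punctured ball
$\{0<|z|<e^{-1}\}$ in $\C^2$. Hence $\Omega$ is not Stein. Since $f$ is
finite for $\sigma<1$, the domain contains points with $w$ arbitrary and
$z$ small, so it is unbounded.

For $y>1$ set
\[
h(y)=\frac{(y-1)^2(3y^2+2y+1)}{12y^2},\qquad\text{so that}\qquad
(y^2h)'=y^3-y^2.
\]
The relation $u=-\int_y^\infty dv/h(v)$ is a diffeomorphism from
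$y\in(1,\infty)$ to $u\in(-\infty,0)$, with $dy/du=h$. The function
$F=u+\log(y^2h)$ satisfies $dF/du=y$ and $d^2F/du^2=h$. Therefore
\[
\omega=\ddbar F=y\,\pi^*\omega_N+h\,\ii\,\partial u\wedge\bar\partial u
\]
is a K\"ahler metric on $\Omega$. By \eqref{eq:base}, in the coordinates
$(\xi,\zeta,W)$,
\[
\det\omega=y^2h\,|\xi|^{-2}e^\Pi=e^F|\xi|^{-4}.
\]
It follows that $\Ric_\omega=-\omega$.

For completeness, note that $\omega\ge\pi^*\omega_N$ and
\[
|\partial\log(y-1)|^2_\omega=\frac{h}{(y-1)^2}\le\frac12.
\]
The map $(\pi,\log(y-1)):\Omega\to N\times\R$ is thus Lipschitz. It is a
circle bundle, hence proper, and $N\times\R$ is complete. So $\omega$ is
complete. For $n>3$, take the product of $\Omega$ with $n-3$ discs
carrying the Poincar\'e metric of the same Einstein constant.
\end{proof}

\begin{remark}
The functions $z_1$, $z_2$, $wz_1^3$, $wz_2^3$ are bounded on $\Omega$
and immerse it in $\C^4$. Hence $\Omega$ has a bounded smooth strictly
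plurisubharmonic function. The ambient hypothesis of
Theorem~\ref{thm:main} therefore cannot be replaced by the existence of
such a function on the domain alone, even when $Z=\C^3$.
\end{remark}

\end{document}
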